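# Balanced colourings without rainbow cliques: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Tuza asked whether every balanced $\ell$-colouring of a large complete graph contains a rainbow copy of every graph with $\ell$ edges. Axenovich and Clemen showed that the answer is negative for almost all cliques, using Peluse's theorem on perfect difference sets. We give a one-page proof that it is negative for every clique on at least five vertices. The only result used is Petersen's 2-factor theorem. Together with the known case of $K_4$, this proves a conjecture of Axenovich and Clemen.

## 1. Introduction

An edge-colouring of $K_n$ with $\ell$ colours is *balanced* if every colour forms a $d$-regular spanning subgraph, where $n=\ell d+1$. This requires $nd$ to be even. A subgraph is *rainbow* if its edges have distinct colours.

Call a graph $F$ with $\ell$ edges *avoidable* if, for arbitrarily large $n$, some balanced $\ell$-colouring of $K_n$ has no rainbow copy of $F$. The question of Erdős and Tuza [3] is whether avoidable graphs exist. Put
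$$S(N)=\{q: 4\le q\le N,\ K_q\text{ is avoidable}\}.$$

### Previous results

The main theorem of Axenovich and Clemen [1, Theorem 1.2] is
$$|S(N)|\ \ge\ N-(1+o(1))\frac{N}{\log N}. \tag{1}$$
(We follow the numbering of the arXiv version. There (1) is printed as an equality, but what is proved is the lower bound. Corollary 2 below shows that the reverse inequality is false.)

Their proof colours the edge $xy$ on $\mathbb Z_{q^2-q+1}$ by $\pm(x-y)$, so that a rainbow $K_q$ is a perfect difference set. It then applies Peluse's asymptotic version of the prime power conjecture [4], a substantial theorem of analytic number theory. Lexicographic powers give arbitrarily large colourings. The method fails whenever $q-1$ is a prime power, because perfect difference sets then exist [6].

By a separate argument with Sidon sets, they showed that $K_q$ is avoidable for $q\ge10$ with $q\equiv2,3\pmod4$, and they remarked that this extends to $q=6,7$. They conjectured that $K_q$ is avoidable for all $q\ge4$ [1, Conjecture 1.3]. Clemen and Wagner [2] proved that $K_4$ is avoidable, using a colouring of $K_{13}$ found by computer.

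These results leave infinitely many cases open, including $q=5,8,9,12,17$. I know of no other proof of (1).

### New results

**Theorem 1.** *Let $F$ be a graph with $\ell\ge3$ edges. Put $t=1$ if $\ell$ is odd and $t=2$ if $\ell$ is even. Suppose that every edge of $F$ lies in more than $t$ triangles of $F$. Then for every even $d\ge2\ell^2$ there is a balanced $\ell$-colouring of $K_{\ell d+1}$ with no rainbow copy of $F$.*

Every edge of $K_q$ lies in $q-2$ triangles, so we get the following strengthening of (1).

**Corollary 2.** *$K_q$ is avoidable for every $q\ge5$. In particular, $|S(N)|\ge N-4$.*

Adding the case $q=4$ from [2] gives $|S(N)|=N-3$ for all $N\ge4$, which is the Axenovich–Clemen conjecture. This is our only use of [2].

Section 2 contains the whole proof. It uses no difference sets, Sidon sets, product colourings or computation. Sections 3 and 4 are supplements. They treat odd $d$ and recover the remaining theorems of [1].

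We start from a blow-up of the classical round-robin 1-factorization, which also appears in [1]. The observation that two vertices in one class of a blow-up obstruct rainbow triangles is used in [1, Lemma 2.1]. The new point is to hold back one or two colours and spend them on making the colouring exactly balanced. A rainbow subgraph has at most one edge of each such colour, so it does not matter where these colours go.

## 2. Proof of Theorem 1

We use one textbook fact.

**Petersen's theorem** [5]. *The edge set of a regular graph of even degree can be partitioned into 2-factors, that is, 2-regular spanning subgraphs.*

Let $k=\ell-t$, which is even, and let $n=\ell d+1$. Round $n$ up to a multiple of $2k$:
$$n=ks-e,\qquad s\text{ even},\qquad 0\le e<2k.$$
Since $n$ is odd, $e$ is odd. Since $ks>(k+1)d\ge kd+2k^2$, we have
$$s-e-1\ \ge\ s-2k\ >\ d. \tag{2}$$

**Step 1: a $k$-colouring in which no rainbow triangle has a red edge.**

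Split the $n$ vertices into classes $V_i$ $(i\in\mathbb Z_{k-1})$ of size $s$ and one class $V_\infty$ of size $s-e$. On each $V_i$ with $i\neq\infty$, place an $e$-regular graph $H_i$ as follows. Arrange $V_i$ on a circle, and join each vertex to the $\lfloor e/2\rfloor$ nearest vertices on each side and, when $e$ is odd, to the opposite vertex.

The $k$ colours are red and the elements of $\mathbb Z_{k-1}$. For $i,j\in\mathbb Z_{k-1}$:

* the edges between $V_i$ and $V_j$, where $i\ne j$, get colour $i+j$;
* the edges between $V_i$ and $V_\infty$, and the edges of $H_i$, get colour $2i$;
* all remaining edges, each of which lies inside a class, are red.

A vertex of $V_i$ has $s$ edges of each colour $c\ne2i$, namely those to $V_{c-i}$. It has $(s-e)+e=s$ edges of colour $2i$. A vertex of $V_\infty$ also has $s$ edges of each colour in $\mathbb Z_{k-1}$, because $k-1$ is odd and so $i\mapsto2i$ is a bijection. Every vertex has $s-e-1$ red edges. By (2), *each colour forms a regular spanning subgraph of even degree greater than $d$.*

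Let $xy$ be a red edge, so that $x$ and $y$ lie in one class. If $z$ is outside that class, then $zx$ and $zy$ have the same colour. Inside the class, at most two colours occur. Hence no triangle $xyz$ is rainbow.

**Step 2: balancing.**

By Petersen's theorem, split each colour into 2-factors. There are $(n-1)/2=(k+t)d/2$ factors in all, and at least $d/2$ in each colour. In each of the $k$ colours, leave $d/2$ factors unchanged. Recolour the other $td/2$ factors with $t$ *new* colours, giving $d/2$ factors to each. The result is a balanced colouring with $k+t=\ell$ colours.

**Step 3: there is no rainbow $F$.**

A rainbow copy of $F$ uses each of the $\ell$ colours exactly once. So it has a red edge $xy$, and it has exactly $t$ recoloured edges. The copy contains $t+1$ triangles through $xy$, and no two of them share another edge. One of these triangles therefore has no recoloured edge. It was already a rainbow triangle with a red edge in Step 1, a contradiction. $\blacksquare$

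## 3. Further consequences

### Almost all graphs are avoidable

In a uniformly random graph on $v$ labelled vertices, the number of common neighbours of a given pair has distribution $\mathrm{Bin}(v-2,1/4)$. The probability that some pair has at most two common neighbours is therefore $O(v^4(3/4)^v)$. By Theorem 1, the proportion of graphs on $v$ labelled vertices that are avoidable tends to $1$.

### All large admissible orders

The colourings in [1, 2] have orders that are powers of a fixed number. Our construction works for every large $n$ at which a balanced colouring can exist.

**Proposition 3.** *The conclusion of Theorem 1 holds for every $d\ge2\ell^2$ such that $(\ell d+1)d$ is even.*

*Proof.* It remains to treat odd $d$. Then $n=\ell d+1$ is even, so $\ell$ is odd and $t=1$. Define $k,s,e$ and the colouring of Step 1 as before. Now $e$ is even. Inequality (2), the degrees $s$ and $s-e-1$, and the statement about triangles are unchanged.

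We claim that each colour contains a perfect matching $M$ of $K_n$ and, edge-disjoint from $M$, a regular spanning subgraph of even degree at least $d-1$.

For red, let $M$ pair opposite vertices in each $V_i$ and pair the vertices of $V_\infty$ arbitrarily. Deleting $M$ leaves red degree $s-e-2$.

Colour $2i$ consists of vertex-disjoint copies of $K_{s,s}$ and one component on $V_i\cup V_\infty$. Each component has a Hamilton cycle of even length. For the last component, follow $e+1$ consecutive vertices of the circle in $H_i$, then alternate between the $s-e$ vertices of $V_\infty$ and the other $s-e-1$ vertices of $V_i$, and return to the start. Let $M$ consist of alternate edges of these cycles. Deleting the cycles leaves degree $s-2$. This proves the claim.

In each colour, keep $M$ and $(d-1)/2$ of the 2-factors that Petersen's theorem gives in the even-degree subgraph. The remaining edges of $K_n$ form a regular graph of degree $n-1-kd=d$. Give them the one new colour. Step 3 applies unchanged. $\blacksquare$

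## 4. The remaining theorems of Axenovich and Clemen

Theorems 1.4, 1.6 and 3.3 of [1] concern an odd number $m$ of colours and the particular orders $(m+1)^j$. They are not needed above. For completeness we prove them too. The colouring is that of [1], and a standard count of differences replaces the two Sidon-set bounds cited there.

**Proposition 4.** *For odd $m\ge3$ and every $j\ge1$, there is a balanced $m$-colouring of $K_{(m+1)^j}$ in which every rainbow $K_r$ satisfies $r(r-3)<m$.*

*Proof.* Colour the complete graph on $\mathbb Z_m\cup\{\infty\}$ by $\varphi(x,y)=x+y$ and $\varphi(x,\infty)=2x$. Every vertex sees each colour once. Now take as vertices the words of length $j$ over $\mathbb Z_m\cup\{\infty\}$. Colour a pair of words by applying $\varphi$ at the first position where they differ. Every word has $\sum_{p=1}^j(m+1)^{j-p}$ edges of each colour, so the colouring is balanced.

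Consider a rainbow $K_r$ with $r\ge3$, and the first position at which its words do not all agree. If two of the words agreed there, some third word would be joined to both in the same colour. So the letters in this position form an $r$-set $R$ that is rainbow under $\varphi$. Put $A=R\setminus\{\infty\}$.

Call an ordered pair $(x,y)$ of distinct elements of $A$ *bad* if $2y-x\in A$, and *good* otherwise. If $(x,y)$ is bad, then $\{x,2y-x\}$ is an edge of colour $2y$ inside $A$. Hence each $y$ is the second entry of at most two bad pairs. If $\infty\in R$, there are no bad pairs, since the edge $y\infty$ already has colour $2y$. So the number of good pairs is at least $r(r-3)$ if $\infty\notin R$, and is $(r-1)(r-2)>r(r-3)$ if $\infty\in R$.

Suppose that two different good pairs satisfy $x-y=x'-y'$. Then $x\ne x'$ and $y\neq y'$, and goodness gives $x'\ne y$ and $x\ne y'$. Thus $xy'$ and $x'y$ are distinct edges of the same colour, which is impossible. The good pairs therefore have distinct nonzero differences, and there are fewer than $m$ of them. $\blacksquare$

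A rainbow $K_r$ is thus excluded whenever $r(r-3)\ge m$. This holds in each of the following cases:

* $r=\lfloor\sqrt m+7/2\rfloor$, which gives [1, Theorem 3.3];
* $r=q\ge6$ with $m=\binom q2$ odd, which gives [1, Theorem 1.4] and the cases $q=6,7$ whose proofs are omitted there;
* $r=q\ge8$ with $m=\binom q2+1$ odd, which gives [1, Theorem 1.6].

## References

1. M. Axenovich and F. C. Clemen, Rainbow subgraphs in edge-colored complete graphs: answering two questions by Erdős and Tuza, *J. Graph Theory* 106 (2024), 57–66. arXiv:2209.13867.
2. F. C. Clemen and A. Z. Wagner, A note on balanced edge-colorings avoiding rainbow cliques of size four, arXiv:2303.15476 (2023).
3. P. Erdős and Zs. Tuza, Rainbow subgraphs in edge-colorings of complete graphs, *Ann. Discrete Math.* 55 (1993), 81–88.
4. S. Peluse, An asymptotic version of the prime power conjecture for perfect difference sets, *Math. Ann.* 380 (2021), 1387–1425.
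5. J. Petersen, Die Theorie der regulären graphs, *Acta Math.* 15 (1891), 193–220.
6. J. Singer, A theorem in finite projective geometry and some applications to number theory, *Trans. Amer. Math. Soc.* 43 (1938), 377–385.
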